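\documentclass[12pt,a4paper]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Projective space, lens space and toroidal Dehn fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If one Dehn filling on a hyperbolic $3$-manifold is the projective space $P^3$
and another is toroidal, we show that their distance is at most two, and that this is sharp.
With a theorem of Kang, this determines all hyperbolic manifolds having
$P^2$-reducing and toroidal fillings at distance three.
We also prove Gordon's conjectured bound of three between a lens space filling and a
filling with a separating essential torus, when the torus is punctured twice
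or the knot in the lens space is $1$-bridge.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact orientable $3$-manifold which is \textit{hyperbolic}, in the sense that it has no
essential sphere, disk, annulus or torus, and let $\partial_0M$ be a torus in its boundary.
We write $M(r)=M\cup V_r$ for the Dehn filling along a slope $r$ on $\partial_0M$,
$k_r$ for the core of $V_r$, and $\Delta(r,s)$ for the distance between two slopes.
A manifold is \textit{$P^2$-reducible\/} if it contains a projective plane.
Such a manifold is either reducible or the projective space $P^3=L(2,1)$.

Jin, Lee, Oh and Teragaito \cite{JLOT} proved that $\Delta(\alpha,\beta)\le 3$ if $M(\alpha)$ is
$P^2$-reducible and $M(\beta)$ is toroidal or contains a Klein bottle (see also \cite{LOT}).
They showed that at distance three, $k_\beta$ meets some essential torus twice, or some Klein bottle once,
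respectively. Kang \cite{Ka} later proved that the only hyperbolic manifolds with a reducible and
a toroidal filling at distance three are the examples of Boyer and Zhang \cite{BZ} and of
Eudave-Mu\~noz and Wu \cite{EW}.
That statement does not cover $P^3$, for which the best bound known to us was still three.
We settle this case.

\begin{theorem}\label{main}
Suppose that $M(\alpha)$ is $P^2$-reducible and $M(\beta)$ is toroidal. Then either
\begin{itemize}
\item[(1)] $\Delta(\alpha,\beta)\le 2$; or
\item[(2)] $\Delta(\alpha,\beta)=3$, $M(\alpha)$ is reducible, and $M$ is one of the examples of
Boyer--Zhang and Eudave-Mu\~noz--Wu.
\end{itemize}
In particular, $\Delta(\alpha,\beta)\le 2$ if $M(\alpha)=P^3$. This bound is attained.
\end{theorem}

\begin{theorem}\label{klein}
If $M(\alpha)=P^3$ and $M(\beta)$ contains a Klein bottle, then $\Delta(\alpha,\beta)\le 2$.
\end{theorem}

For an arbitrary lens space $M(\alpha)$ and toroidal $M(\beta)$, Gordon \cite{G1} proved
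$\Delta(\alpha,\beta)\le5$, and Lee \cite{Le} improved this to $\Delta(\alpha,\beta)\le 4$.
The optimal bound is conjectured to be three (see \cite{G3,MP}).
For twice-punctured tori, Boyer, Gordon and Zhang \cite{BGZ} have bounds valid for all
small Seifert fillings, including the bound three when the punctured torus is a fiber.
Our method proves the conjecture in two further cases.
A knot in a lens space is \textit{$1$-bridge\/} if it meets each solid torus of some
genus one Heegaard splitting in a single trivial arc.

\begin{theorem}\label{lens}
Suppose that $M(\alpha)$ is a lens space and $M(\beta)$ contains a separating essential torus.
Assume that either
\begin{itemize}
\item[(1)] some such torus meets $k_\beta$ in two points; or
\item[(2)] $k_\alpha$ is $1$-bridge.
\end{itemize}
Then $\Delta(\alpha,\beta)\le 3$.
\end{theorem}

If $M(\alpha)$ is a lens space and $M(\beta)$ contains a non-separating torus, then $\beta$ is the
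rational longitude, so $\Delta(\alpha,\beta)$ divides $|H_1(M(\alpha))|$.
Hence Theorem \ref{lens} and Lee's bound give the following.

\begin{corollary}
In a lens space whose order is not divisible by four, every toroidal surgery on a hyperbolic
$1$-bridge knot has distance at most three from the meridian.
\end{corollary}

We do not prove the full conjecture. What remains is distance four, when the torus is non-separating,
or when it has at least four punctures and $k_\alpha$ is not $1$-bridge.
We also do not know whether Theorem \ref{klein} is sharp.

We use the intersection graphs of \cite{GLi,CGLS}. Sorting the edges of a two-vertex graph on a torus
into classes, and studying the faces of the other graph through these classes,
goes back to \cite{G2,GL}; see also \cite{GW}.
Here we view those faces as orbits of an interval exchange on a circle, and count them
by winding numbers. Examples are collected in the last section.

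\section{Preliminaries}

Let $S$ and $R$ be properly embedded surfaces in $M$ whose boundary slopes on $\partial_0M$ have
distance $\Delta$, and let $\widehat S$, $\widehat R$ be the closed surfaces obtained by capping them off.
We call $(S,R)$ a \textit{pair\/} if the surfaces are transverse, their boundaries meet minimally,
and no arc of $S\cap R$ is boundary-parallel in either surface.
The arcs are then the edges of graphs $G_S\subset\widehat S$ and $G_R\subset\widehat R$,
whose vertices are the capping disks.

Labels and signs of edges are as in \cite[Section 2]{JLOT}.
By the parity rule, an edge is positive in one graph exactly when it is negative in the other.
On a separating surface, an edge is positive exactly when the numbers of its two vertices have the same parity.
Circles of $S\cap R$ are ignored in defining faces.
A graph is \textit{cellular\/} if all its faces are disks.
An \textit{$S$-cycle\/} is a bigon face whose edges are positive and have the same label pair $\{i,i+1\}$.

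\begin{lemma}\label{Ppair}
Suppose that $M(\alpha)=P^3$, that $M(\beta)$ is toroidal or contains a Klein bottle, and that
$\Delta(\alpha,\beta)\ge3$. Then $\Delta(\alpha,\beta)=3$, and there is a pair $(S,P)$, where $S$ is a
separating twice-punctured torus of slope $\beta$ and $P$ is a projective plane with $p\ge2$ punctures
of slope $\alpha$, such that\textup{:}
\begin{itemize}
\item[(1)] no circle of $S\cap P$ bounds a disk in $P$\textup{;}
\item[(2)] a family of parallel edges of $G_S$ has at most $p-1$ edges if it is negative,
and at most $(p+1)/2$ if it is positive\textup{;}
\item[(3)] $G_S$ has no $S$-cycle, and if $p\ge3$, it has no three successive parallel positive edges
of which the middle one has equal labels at its ends.
\end{itemize}
\end{lemma}

\begin{proof}
In the toroidal case, every torus in $M(\beta)$ separates, because $\Delta(\alpha,\beta)$
does not divide $|H_1(P^3)|$. The rest is Theorem 1.1 and Lemmas 2.1--2.9 of \cite{JLOT}.

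In the other case, Theorem 1.2 and the same lemmas of \cite{JLOT} give the distance, and a once-punctured Klein bottle
$K$ for which $(K,P)$ is a pair satisfying (1)--(3).
Let $S$ be the frontier of a thin neighborhood of $K$. Then $G_S$ doubly covers $G_K$, with the same
labels and signs. The covering involution is free, so it preserves no family of parallel edges.
Thus each family projects injectively to a family of $G_K$, and (1)--(3) hold for $S$.
\end{proof}

For the rest of this section, let $M(\alpha)$ be a lens space, let $M(\beta)$ contain a separating
essential torus, and let $\Delta(\alpha,\beta)=4$. Then $M(\beta)$ is irreducible \cite{BZ}.
Choose a separating essential torus $\widehat T$ meeting $k_\beta$ in the least number $t$ of points.
The surface $T=\widehat T\cap M$ is incompressible and boundary-incompressible.

Put $k_\alpha$ in thin position with respect to the Heegaard tori of $M(\alpha)$.
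By Gabai's argument \cite[Section 4]{Ga}, applied to lens spaces in \cite{G1},
there is a level torus $\widehat Q$ meeting $k_\alpha$ in $q\ge2$ points such that $T$ and
$Q=\widehat Q\cap M$ form a pair, after an isotopy of $T$.
A $1$-bridge position is thin, so we take $q=2$ if $k_\alpha$ is $1$-bridge.
Both $t$ and $q$ are even. Since $T$ is incompressible, we may assume that no circle of $T\cap Q$
bounds a disk in $Q$. In particular, there are no circles if $G_Q$ is cellular.

We need two standard consequences of the hyperbolicity of $M$
(\cite[Section 5]{GLi}, \cite[Section 2]{G2}). Let $G$ be one of the two graphs, with $n$ labels.
\begin{itemize}
\item[(A)] No two edges are parallel in both graphs.
\item[(B)] Any $n$ successive parallel edges of $G$ form disjoint closed curves in the other graph,
and each of these curves is essential in the torus.
\end{itemize}

\begin{lemma}\label{parallel}
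A negative family of $G$ has at most $n$ edges. If $n\ge4$, so does a positive family.
\end{lemma}

\begin{proof}
Suppose that $e_1,\dots,e_{n+1}$ are successive parallel edges.
A negative family shifts labels by an even number, and a positive family exchanges them in pairs.
So $e_1,\dots,e_n$ form at least two curves in the other graph. These contain all the vertices
and cut the torus into annuli. The edge $e_{n+1}$ lies in one annulus, with both ends on the curve $C$
containing $e_1$. Hence it cobounds a disk free of vertices with $e_1$ or with the rest of $C$.
The former contradicts (A), and the latter contradicts (B) for $e_2,\dots,e_{n+1}$.
\end{proof}

\begin{lemma}\label{bundle}
If $G_Q$ is cellular, then each side of $\widehat Q$ contains a face of $G_T$ which is not a bigon.
\end{lemma}

\begin{proof}
Suppose that all faces in the solid torus $W$ are bigons.
A neighborhood of these bigons and $V_\alpha\cap W$ is an $I$-bundle, whose ends form a neighborhood of $G_Q$.
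Each of its frontier annuli, together with two faces of $G_Q$, forms a sphere, and this bounds a ball in $W$.
Thus $W$ is an $I$-bundle over a closed surface, which is absurd.
\end{proof}

\section{Main argument}\label{sec:main}

In this section, $(S,R)$ is a pair in which $S$ is a twice-punctured torus separating $M$ into a
\textit{black\/} and a \textit{white\/} side. We assume that $R$ has $n\ge2$ boundary components and that
$\Delta=3$ or $4$. Put $N=\Delta n$. We write $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

By \cite[Lemma 5.2]{G2}, we can identify $\widehat S$ with $\mathbb R^2/\mathbb Z^2$, with vertices
$u_1=(0,0)$ and $u_2=(\frac12,\frac12)$, so that each edge is either a horizontal loop or runs from
$u_1$ to $u_2$ along one of the vectors
\[
v_a=(\tfrac12,\tfrac12),\quad v_b=(-\tfrac12,\tfrac12),\quad v_c=-v_a,\quad v_d=-v_b .
\]
Let $a,b,c,d$ be the numbers of edges of these four kinds, which we call $a$-edges, $b$-edges and so on.
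They are negative in $G_S$. Each vertex has the same number $\ell$ of loops, which are positive. Thus
\[
a+b+c+d+2\ell=N .
\]
In this section, the word \textit{loop\/} always means an edge which is a loop in $G_S$.

Parametrize $\partial u_1$ counterclockwise by $\mathbb R/N\mathbb Z$, with the edge endpoints at the
centers of $N$ unit intervals. The families divide this circle into successive intervals
\[
L,\ I_a,\ I_b,\ L',\ I_c,\ I_d \quad\text{of lengths}\quad \ell,\ a,\ b,\ \ell,\ c,\ d .
\]
We call $I_a\cup I_b$ and $I_c\cup I_d$ the \textit{blocks}, and place their centers at $0$ and $N/2$.
The half-turn about $(\frac14,\frac14)$ exchanges the vertices and preserves $G_S$.
We use it to carry the parameter and the intervals to $\partial u_2$.
An edge with one end at $x$ then has its other end at $E(x)$, where $E$ reflects each of
$I_a,I_b,I_c,I_d$ in its midpoint, and $E(x)=-x$ on $L\cup L'$.

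The curves $\partial S$ cut $\partial_0M$ into a black and a white annulus.
There are integers $\theta_B$ and $\theta_W$ such that $\partial R$ joins $x\in\partial u_1$ to
$\theta_B-x\in\partial u_2$ across the black annulus, and to $\theta_W-x$ across the white one.
Crossing both annuli gives a rotation of $\partial u_1$ of order $\Delta$. As $\Delta=3$ or $4$,
\begin{equation}\label{jump}
\theta_W-\theta_B\equiv\pm n \pmod N .
\end{equation}
This description has three symmetries. We may exchange the colors, or exchange the blocks by $x\mapsto x+N/2$.
We may also \textit{reflect\/} by $x\mapsto-x$, which exchanges $a$ with $b$ and $c$ with $d$, and changes the
signs of $\theta_B$ and $\theta_W$.

Fix a color, and let $\theta$ be its parameter, chosen with $|\theta|\le N/2$.
By a \textit{cycle\/} we mean a boundary component of a face of $G_R$ of this color.
If a cycle enters an edge at $x$, it enters the next edge at
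\begin{equation}\label{sigma}
\sigma(x)=\theta-E(x)=x+\theta+s(x),
\end{equation}
where $s$ takes the values $b,-a,d,-c,0$ on $I_a,I_b,I_c,I_d,L\cup L'$ respectively.
The two edges are entered at different vertices of $G_S$ exactly when the first is a loop.
So every cycle has an even number of loops, and at most $\ell$ cycles contain loops.
A cycle without loops is called \textit{positive}. Positive cycles correspond bijectively to the
$\sigma$-orbits of endpoints which miss $L\cup L'$.

We take the label of $x\in\partial u_1$ to be $x$, and that of $y\in\partial u_2$ to be $\theta-y$, both modulo $n$.
A non-loop edge at $x\in\partial u_1$ then has labels $x$ and $\sigma(x)$.
The two labels of a loop add up to $0$ at $u_1$, and to $2\theta$ at $u_2$.

We call $\theta+s$ the \textit{displacement\/} of an edge.
The \textit{winding number\/} $w(f)$ of a cycle $f$ is the sum of the displacements of its edges, divided by $N$.
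It is an integer. Every edge occurs once among the cycles of our color, and $s$ has total sum zero. Hence
\begin{equation}\label{flux}
\sum_f w(f)=\theta .
\end{equation}

Let $F$ be the number of disk faces of our color.
Let $F_1$ and $F_2$ be the numbers of those which have winding number zero and lie entirely in the
first and the second block, respectively. Put $F_0=|\theta|$ if $\theta\ne0$, and $F_0=\ell$ if $\theta=0$.

\begin{lemma}\label{count}
\begin{itemize}
\item[(1)] If $\theta\ne0$, then $\theta w(f)\ge0$ for every cycle $f$, and a cycle with $w(f)=0$ lies in one block.
\item[(2)] $F\le F_0+F_1+F_2$.
\item[(3)] If $F_1>0$, then $F_1\le\min(a-2\theta^+,\,b-2\theta^-)$. If also $\theta=0$, then $F_1\le\gcd(a,b)$.
The same holds for $F_2,c,d$.
\end{itemize}
\end{lemma}

\begin{proof}
After reflecting, we may assume $\theta\ge0$.
The map $x\mapsto x+s(x)$ preserves each block and fixes $L\cup L'$.
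So if $\theta>0$, an orbit lifted to $\mathbb R$ never returns to a block or a loop interval that it has left,
and it cannot stay in a loop interval forever. This gives (1), and then (2) follows from \eqref{flux}.
If $\theta=0$, the loops form $\ell$ bigon cycles and each block is invariant, which again gives (2).

A disk face counted by $F_1$ has a $b$-edge, since $a$-edges have positive displacement unless $\theta=b=0$.
It has an $a$-edge, since $b$-edges have nonzero displacement unless $\theta=a$.
In the two exceptional cases, the face would be a monogon, which is impossible.
A point of its orbit in $I_a$ has both its preimage and its image in the block.
It therefore lies at distance more than $\theta$ from both ends of $I_a$.
Thus $F_1\le\min(a-2\theta,b)$. If $\theta=0$, then $\sigma$ rotates the $a+b$ points of the block by $b$,
and has $\gcd(a,b)$ orbits there.
\end{proof}

We need a second estimate, for positive cycles. Put
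\[
\kappa=2\theta-a-c-2\ell=b+d+2\theta-N .
\]

\begin{lemma}\label{kappa}
Let $\theta>0$, and consider the positive cycles with nonzero winding number.
\begin{itemize}
\item[(1)] Suppose $\theta\ge a,c$. If $\kappa<0$, there are none.
If $\kappa=0$, each consists of one $a$-edge and one $c$-edge.
\item[(2)] If $\kappa>0$, there are at most $\kappa+(a-\theta)^++(c-\theta)^+$ of them.
\end{itemize}
\end{lemma}

\begin{proof}
Exactly $(a-\theta)^++(c-\theta)^+$ points of $I_a\cup I_c$ remain in their own block after one step of the
lifted map. Discard the orbits of these points, and lift one of the remaining orbits to $\mathbb R$.

Let $B_k$, $k\in\mathbb Z$, be the successive lifted blocks.
Let $J_k\subset B_k$ be the lift of $I_a$ or $I_c$, with length $a_k$ and midpoint $m_k$.
Let $y_k$ be the first point of the orbit beyond the left end of $B_k$. It is within $\theta$ of that end.
The sequence $\xi_k=y_k-m_k$ is periodic, and has two kinds of steps.

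If $y_k\in J_k$, then $\sigma(y_k)$ lies beyond $B_k$. Since there are no loops, it equals $y_{k+1}$.
By \eqref{sigma},
\[
\xi_{k+1}=\xi_k+\kappa/2 .
\]
If $y_k\notin J_k$, then $\xi_k>0$. In this case the first point beyond $B_k$ is within $\theta-a_k$ of the right
end of $B_k$, and again it equals $y_{k+1}$. Hence
\[
\xi_{k+1}<\theta-a_k-\ell-a_{k+1}/2\le\kappa/2 .
\]

Suppose $\kappa\le0$. After a step of the second kind, $\xi$ would stay negative forever, so no such step
could occur again. By periodicity, all steps are of the first kind. Then $\kappa=0$ and $\xi$ is constant,
which proves (1).

Suppose $\kappa>0$. Now a step of the second kind must occur.
So $\xi$ takes a positive value and a value less than $\kappa/2$, and it never increases by more than
$\kappa/2$ in one step. Hence some $\xi_k$ lies in $[0,\kappa/2)$.
Thus the orbit meets $[m,m+\kappa/2)\cup[m',m'+\kappa/2)$, where $m<m'$ are successive midpoints of $I_a$ and $I_c$.
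Translating the first interval by the integer $m'+\kappa/2-m=\theta+b$ joins it to the second,
to make an interval of length $\kappa$. So the two contain at most $\kappa$ endpoints, which proves (2).
\end{proof}

Finally, we record the homology classes of cycles.
The solid torus $V$ attached along the slope of $S$ is cut by $\widehat S$ into two $1$-handles.
Let $h_B$ and $h_W$ denote passage through them from $u_2$ to $u_1$.
A class in $H_1(\widehat S\cup V)$ is determined by the total vector it travels in $\widehat S$ and
by its handle passages. So we write it as an integral combination of $v_a,v_b,h_B,h_W$.

Leaving $u_1$ through $L$ or $L'$ contributes $v_a-v_b$ or $v_b-v_a$ respectively.
Leaving $u_2$ through any interval contributes the negative of the corresponding vector at $u_1$.
Let $h$ be the handle of our color. A positive cycle with $m$ edges has class equal to the sum of
its vectors plus $mh$. A cycle has \textit{type $b^kL'd^mL$\/} if its orbit has $k$ points in $I_b$, then one in $L'$,
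then $m$ in $I_d$, and then one in $L$. Its class is
\begin{multline}\label{class}
k(v_b+h)+(v_b-v_a-h)+m(v_b-h)+(v_b-v_a+h)\\
=(k+m+2)v_b-2v_a+(k-m)h .
\end{multline}

\section{The case $\Delta=3$}

Let $(S,P)$ be as in Lemma \ref{Ppair}. We apply Section \ref{sec:main} with $R=P$, $n=p$ and $N=3p$,
and derive a contradiction. We have $a,b,c,d\le p-1$ and $2\ell\le p+1$.
Let $F_B$ and $F_W$ be the numbers of black and white disk faces.
Since $G_P$ has $p$ vertices and $3p$ edges, and $\chi(\widehat P)=1$,
\begin{equation}\label{euler}
F_B+F_W\ge 2p+1 .
\end{equation}

\begin{lemma}\label{blocks}
$a+b\ge p-1$ and $c+d\ge p-1$.
\end{lemma}

\begin{proof}
Suppose $a+b\le p-2$. As $c+d\le2p-2$, the interval $L'$ contains $[p/2-1,p/2+1]$.
The loop at $x\in\partial u_1$ has labels $x$ and $-x$.
If $p/2$ lies midway between two endpoints, as it does when $p=2$, those two loops form an $S$-cycle.
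Otherwise $p/2$ is an endpoint of a loop with equal labels, which has a parallel loop on each side.
Both contradict Lemma \ref{Ppair}(3). The other block is symmetric.
\end{proof}

\begin{lemma}\label{zero}
Up to symmetry, $\theta_B=0$, $\theta_W=p$ and $b+d=p$, and there are black disk faces in both blocks.
\end{lemma}

\begin{proof}
By \eqref{jump}, $|\theta_B|+|\theta_W|\le2p$.
So by Lemma \ref{count}(2) and \eqref{euler}, one color, say black, has $\theta_B=0$ or $F_1+F_2>0$.
From now on, $\theta=\theta_B$, and $F_0,F_1,F_2$ refer to black.
By Lemma \ref{count}(3), $|\theta|<p/2$. After reflecting, $\theta_W=p+\theta>p/2$.
By Lemma \ref{count}(3) again, no white disk face has winding number zero, and so $F_W\le p+\theta$.

Suppose $F_2=0$. If $\theta\ne0$, then $F_1\le p-2|\theta|$, which gives $F_B+F_W\le2p$.
If $\theta=0$, then Lemma \ref{blocks} gives
\[
F_B\le\ell+\frac{a+b}2=\frac{3p-c-d}2\le p+\frac12 .
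\]
Both contradict \eqref{euler}. Thus $F_2>0$, and likewise $F_1>0$.

For the white cycles, $\kappa=b+d-p+2\theta$. Suppose first that $\kappa>0$. We have
\[
F_1+(a-\theta_W)^+\le a-2\theta^+ .
\]
This is Lemma \ref{count}(3) if $a\le\theta_W$.
If $a>\theta_W$, then $\theta<0$, and it follows from $F_1\le b-2|\theta|<\theta_W$.
The same holds for $F_2$ and $c$. At most $\ell$ white faces contain loops, so Lemma \ref{kappa}(2) gives
\[
F_B+F_W\le F_0+a+c-4\theta^++\ell+\kappa=2p+F_0-\ell-2|\theta|\le2p .
\]
If $\kappa\le0$ and $\theta\ne0$, then $b+d\le p-2\theta$, and
\[
F_B+F_W\le|\theta|+(b+d-4\theta^-)+(p+\theta)\le2p-2\theta^- .
\]
If $\kappa<0$ and $\theta=0$, then $F_W\le\ell$ by Lemma \ref{kappa}(1), and
\[
F_B+F_W\le 2\ell+b+d\le(p+1)+(p-1).
\]
Each of these contradicts \eqref{euler}. Hence $\theta=\kappa=0$.
\end{proof}

Put $A=p-a$ and $C=p-c$, so that $2\ell=A+C$. Put
\[
D=\bigl(b-\gcd(a,b)\bigr)+\bigl(d-\gcd(c,d)\bigr).
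\]
Then $F_B\le\ell+p-D$. By Lemma \ref{kappa}(1), the positive white disk faces are bigons,
and there are at most $\min(a,c)$ of them.
So by \eqref{euler}, the number $F'$ of white disk faces containing loops satisfies
\begin{equation}\label{negative}
1+D+\tfrac12|A-C|\le F'\le\ell .
\end{equation}
In particular, $D\le\min(A,C)-1$.

\begin{lemma}
After exchanging the blocks if necessary, $a=b$ and $c=a+2e$ for an integer $e\ge0$.
\end{lemma}

\begin{proof}
If $b\nmid a$ and $d\nmid c$, then $D\ge(b+d)/2=p/2$, and so $\ell\ge p/2+1$, which is false.
So we may assume $b\mid a$. Suppose $a\ne b$. Then $A\le p-2b=d-b$, while $A\le b+1$ by Lemma \ref{blocks}.
Hence $2D\le2A-2<d$, which forces $d\mid c$. Since $d>b$, we have $d>p/2$, and so $c=d$.
Thus, after exchanging the blocks if necessary, $a=b$.
Finally, $c\ge p-1-d=a-1$ by Lemma \ref{blocks}, and $c\equiv a\pmod 2$ because $A+C$ is even.
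\end{proof}

Now $p=a+d$, $C=d-2e>0$ and $\ell=d-e$. Also $2e<d\le a+1$.
With $g=\gcd(c,d)$, inequality \eqref{negative} becomes $F'\ge1+e+d-g$.
The intervals and their white displacements are as follows.
\[
\begin{array}{c|l|c}
I_a&[-a,\,0]&p+a\\
I_b&[0,\,a]&d\\
L'&[a,\,p-e]&p\\
I_c&[p-e,\,p+a+e]&p+d\\
I_d&[p+a+e,\,2p+e]&C\\
L&[2p+e,\,2p+d]&p
\end{array}
\]

\begin{lemma}\label{faces}
We have $c=kd$ for some $k\ge1$. There is a white disk face of type $b^kL'dL$, and a white bigon face with
an $a$-edge and a $c$-edge.
\end{lemma}

\begin{proof}
The white map $\sigma$ exchanges $I_a$ with $[p,p+a]\subset I_c$.
So the cycles with loops contain no $a$-edges, and at most $2e$ $c$-edges altogether.
The table shows that in the remaining orbits:
\begin{itemize}
\item a point of $L'$ is followed by a point of $I_c$ if it lies in $[a,a+e]$, and otherwise by a point of $I_d$;
\item a point of $L$ is preceded by a point of $I_c$ or $I_d$;
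\item each point of $I_c$ is either preceded by $L'$ or followed by $L$, but not both;
\item each run of points in $I_d$ is preceded by $L'$ and followed by $L$.
\end{itemize}
A cycle has an even number of loops, so it has an even number of these $c$-edges.
Thus at most $e$ of the $F'$ faces contain $c$-edges.
At least $1+d-g$ of them contain none, and each of these has a $d$-edge.

Suppose $g\le d/2$. Then there are more than $d/2$ such faces, so one of them has a single $d$-edge.
It has type $b^jL'dL$ for some $j$, and winding number one.
Then $jd+2p+C=3p$, so $c=jd$ and $g=d$, a contradiction. Hence $g=d$ and $c=kd$.

Take one of the faces without $c$-edges, and a point $y\in L$ of its orbit.
As $y$ is the image of a point of $I_d$, we have $\sigma(y)\equiv y-2p\in(e,d-e)$.
The orbit then advances by $d$ until it passes $I_b$, and it must arrive in
\[
(a+e,\,p-e)=(kd-e,\,(k+1)d-3e).
\]
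So it advances exactly $k$ times. Two further steps take it to $y-2p+kd+p+C=y$.
Thus the face has type $b^kL'dL$.

Finally, $F_B\le\ell+p$, so $F_W\ge p+1-\ell=a+e+1$. On the other hand, $F'\le d-e\le c-e=a+e$.
Hence there is a positive white disk face.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{main} and \ref{klein}]
Suppose that $M(\alpha)=P^3$ and $\Delta(\alpha,\beta)\ge3$, so that the lemmas above apply.
By Lemma \ref{zero}, there is a black disk face in each block.
As $a=b$ and $c=kd$, the first has one $a$-edge and one $b$-edge, and the second has
$k$ $c$-edges and one $d$-edge.
By \eqref{class}, these two faces and the two faces of Lemma \ref{faces} have boundary classes
\begin{gather*}
v_a+v_b+2h_B,\qquad -kv_a-v_b+(k+1)h_B,\\
(k+3)v_b-2v_a+(k-1)h_W,\qquad 2h_W .
\end{gather*}
Let $X$ be a neighborhood of $\widehat S\cup V_\beta$ and these four disks.
On each side the two classes are independent, so $\partial X$ consists of two spheres.
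Hence $H_1(X)$ is a direct summand of $H_1(M(\beta))$.

The assignment
\[
v_a\mapsto-k,\quad v_b\mapsto1,\quad h_B\mapsto1-k,\quad h_W\mapsto0
\]
kills all four classes modulo $3$. It sends the classes $2v_a$ and $v_a-v_b$ of $H_1(\widehat S)$ to
$-2k$ and $-k-1$, which are not both zero modulo $3$.
Thus $H_1(M(\beta);\mathbb Z/3)\ne0$.
But $\Delta(\alpha,\beta)=3$ implies that $\alpha=\pm\beta$ in $H_1(\partial M;\mathbb Z/3)$.
Therefore $H_1(P^3;\mathbb Z/3)\ne0$, a contradiction.

This proves Theorem \ref{klein}, and Theorem \ref{main} when $M(\alpha)$ is irreducible.
If $M(\alpha)$ is reducible, then $\Delta(\alpha,\beta)\le3$ by \cite{JLOT}, and Kang's theorem
applies when equality holds. The bound for $P^3$ is attained in Example \ref{ex}.
\end{proof}

\section{The case $\Delta=4$}

We now prove Theorem \ref{lens}. By Lee's bound, it is enough to rule out $\Delta(\alpha,\beta)=4$.
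Let $T$ and $Q$ be as in Section 2. By hypothesis, $t=2$ or $q=2$.

If $t\ge4$, take $(S,R)=(Q,T)$. If $q\ge4$, take $(S,R)=(T,Q)$.
If $t=q=2$, each of the eight edges is a loop in exactly one graph, by the parity rule.
We then take $S=Q$ if $G_Q$ has at most four loops, and $S=T$ otherwise.
With Lemma \ref{parallel}, we obtain in all cases
\begin{equation}\label{bounds}
a,b,c,d,\ell\le n,\qquad\text{and}\qquad n\ge4\ \text{ if $S=T$ and $\ell=n$.}
\end{equation}
Since $R$ separates, $n$ is even, and every non-loop edge has even displacement.
Since $\widehat R$ is a torus, $F_B+F_W\ge3n$.

\begin{proposition}\label{list}
Up to symmetry, one of the following holds.
\begin{itemize}
\item[(1)] $a=b=c=d=\theta_W=n$ and $\ell=0$. All black faces are bigons, and there are $n$ white bigon faces.
\item[(2)] $a=b=\ell=\theta_W=n$ and $c=d=\theta_B=0$. All black faces are bigons, and there is a white trigon face
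with an $a$-edge and a loop at each vertex.
\item[(3)] Both graphs are cellular, all black faces are bigons, and $a,b,c,d,\ell,\theta_B$ are even.
\item[(4)] Both graphs are cellular, $n<\theta_B<2n$, and $a=c=\theta_B-\ell$.
There is a black bigon face with an $a$-edge and a $c$-edge, and a black face of winding number one and type $b^kL'd^mL$.
Moreover, either $a=n$, or $\ell=n$ and $b=d=2n-\theta_B$.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose that some color has $\theta\ne0$ and $F_1+F_2>0$. By Lemma \ref{count}, $|\theta|<n/2$, and this color has at most
$|\theta|+2(n-2|\theta|)$ disk faces. By \eqref{jump} and the same lemma, the other color has at most $n+|\theta|$.
The total is less than $3n$, which is impossible.
So a color with $\theta\ne0$ has at most $|\theta|$ disk faces.

If $\theta_B=0$, then $|\theta_W|=n$, and $F_B\le2n$ because there are no monogons.
If neither parameter is zero, then $|\theta_B|+|\theta_W|\le3n$ by \eqref{jump}.
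So equality must hold in all these estimates.
In particular, for a color with $\theta\ne0$, the cycles with nonzero winding number are exactly the
boundaries of disk faces, there are $|\theta|$ of them, and each has $|w|=1$.
Up to symmetry there are two cases.

\bigskip
\noindent
\textbf{Case 1:}\enspace \textit{$\theta_B\in\{0,2n\}$ and $\theta_W=n$.}

There are $2n$ black disk faces, so all black faces are bigons.
If $\theta_B=0$, this gives $a=b$ and $c=d$.
If $\theta_B=2n$, each bigon without loops has one edge in each block, so $a+b=c+d$.

Suppose $\ell<n$. Then some white disk face is positive, so $\kappa=b+d-2n\ge0$ by Lemma \ref{kappa}(1).
Thus $b=d=n$. If $\theta_B=0$, then $a=c=n$.
If $\theta_B=2n$, then $a=c>0$. A black bigon with a $b$-edge has total displacement $4n$, so its other edge is a
$c$-edge and $a=d=n$. In either case the white disk faces are bigons, and we have (1).

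Suppose $\ell=n$, so that $a+b+c+d=2n$.
If $\theta_B=0$ and one block is empty, we may assume $a=b=n$.
Then the white map sends $I_a\to L'\to L\to I_a$, and we have (2).

Otherwise both blocks are nonempty, so $G_S$ is cellular.
A white cycle of winding number zero would require $a=n$ and $b>0$, or $c=n$ and $d>0$.
Neither occurs, since either $\theta_B=2n$ and $a+b=c+d=n$, or $\theta_B=0$ and $a=b<n$, $c=d<n$.
So $G_R$ is cellular. If $a,b>0$, they are even, because the displacements $n+b$ and $n-a$ are.
If one of them is zero, then $\theta_B=2n$ and the other equals $n$.
The same applies to $c,d$, and we have (3).

\bigskip
\noindent
\textbf{Case 2:}\enspace \textit{$n<\theta_B<2n$ and $\theta_W=-\theta'$, where $\theta'=3n-\theta_B$.}

By \eqref{bounds}, no cycle has winding number zero, so $G_R$ is cellular.
There are at least $\theta_B-\ell>0$ positive black faces, and at least $\theta'-\ell>0$ positive white faces.
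Apply Lemma \ref{kappa} to black, and to white after reflecting. The two constants are
\[
\kappa=2\theta_B-a-c-2\ell,\qquad \kappa'=2\theta'-b-d-2\ell .
\]
Both are nonnegative, and $\kappa+\kappa'=2n-2\ell$.
If both were positive, Lemma \ref{kappa}(2) would give $3n-2\ell\le2n-2\ell$.
So we may assume $\kappa=0$.

Then $a+c=2(\theta_B-\ell)$, while $\theta_B-\ell\le\min(a,c)$ by Lemma \ref{kappa}(1).
Hence $a=c=\theta_B-\ell$, and the positive black bigons use all the $a$-edges and $c$-edges.
Since $a\le n<\theta_B$, we have $\ell>0$, and $G_S$ is cellular.
The other $\ell$ black faces have two loops each and winding number one.
As $\theta_B>\ell$, each has type $b^kL'd^mL$ for some $k,m\ge0$.

If $\ell<n$, then $\kappa'>0$, so $\theta'-\ell\le2n-2\ell$. This says that $a\ge n$.
If $\ell=n$, then $\kappa'=0$, and the previous paragraph applied to white gives $b=d=\theta'-n$.
Thus we have (4).
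\end{proof}

We eliminate these possibilities in turn.

\begin{lemma}
Proposition \ref{list}\textup{(2)} does not occur.
\end{lemma}

\begin{proof}
We first find a slope $\varphi$ on $\widehat Q$ with the following properties.
\begin{itemize}
\item Every vertex of $G_Q$ has an essential loop of slope $\varphi$.
\item $G_T$ has an $S$-cycle $f_1$ whose edges form a curve of slope $\varphi$.
\item $G_T$ has a trigon face $f_2$ whose corners all lie on one $1$-handle $H$ of $V_\alpha$.
In $G_Q$, its edges are a loop at each end of $H$ and an edge joining the two ends.
\end{itemize}
If $S=Q$, take a black bigon with an $a$-edge and a $b$-edge, and the white trigon.
If $S=T$, then $n\ge4$ by \eqref{bounds}. All $a$-edges and $b$-edges are loops in $G_Q$, and they are essential by (B).
The two middle loops at $u_1$ form an $S$-cycle $f_1$. Its edges form an essential curve by (B),
and this curve misses some vertex, so it is parallel to those loops.
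Take for $f_2$ the face of $G_T$ bounded by a loop at $u_1$, an $a$-edge and a $b$-edge.
All three of its corners have labels $\pm\frac12$.

We claim that $\varphi$ is a meridian of one of the Heegaard solid tori.
Any circle of $T\cap Q$ has slope $\varphi$, since it bounds no disk in $Q$ and misses the loops.
So if $f_2$ contains circles, an innermost one proves the claim.

Otherwise $f_2$ lies in one solid torus $W$. Its edges lie in an annulus $Z\subset\widehat Q$ of slope $\varphi$.
Let $X$ be a neighborhood of $Z\cup H\cup f_2$ in $W$. Then
\[
\pi_1(X)=\langle x,\lambda\mid x^2\lambda^{\pm1}x^{-1}\lambda^{\pm1}\rangle .
\]
This group maps onto the symmetric group $S_3$, by sending $x$ to a $3$-cycle and $\lambda$ to a transposition.
The frontier of $X$ is an annulus of slope $\varphi$.
If $\varphi$ were not a meridian of $W$, this annulus would be incompressible,
and $\pi_1(X)$ would inject into $\pi_1(W)=\mathbb Z$. This proves the claim.

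The $S$-cycle $f_1$ extends across a $1$-handle of $V_\alpha$ to a M\"obius band.
Delete the disks in $f_1$ bounded by circles of $T\cap Q$.
What remains is a punctured projective plane in one Heegaard solid torus, with all boundary curves of slope $\varphi$.
If $\varphi$ were a meridian of that solid torus, its double $S^2\times S^1$ would contain a projective plane.
So $\varphi$ is a meridian of the other one, and $M(\alpha)$ contains a projective plane.
This contradicts the bound $\Delta(\alpha,\beta)\le3$ of \cite{JLOT}.
\end{proof}

\begin{lemma}
$S\ne Q$.
\end{lemma}

\begin{proof}
Suppose $S=Q$. In possibilities (1) and (3), $G_Q$ is cellular and all faces of $G_T$ in the black
solid torus $W$ are bigons. This contradicts Lemma \ref{bundle}.

In (4), there are no circles of intersection, so the two black faces are disks in $W$.
The bigon gives a M\"obius band properly embedded in $W$, whose core has class $v_a+h_B$.
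The core of such a band generates $H_1(W)=\mathbb Z$.
Put $r=k+m+2$. By \eqref{class}, the two faces give $h_B=0$ and $rv_b=2v_a$ in $H_1(W;\mathbb Q)$.
Hence the integral class $v_a-v_b$ is $1-2/r$ times a generator.
This forces $r=2$, so $k=m=0$. Then the second face has total displacement $2\theta_B=4n$,
contrary to $\theta_B<2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lens}]
It remains to treat (1), (3) and (4) with $S=T$.

Assume (1). Every edge has equal labels at its ends, so each component of $G_Q$ is a vertex with four loops.
Around one such component there are two black bigon faces and a white bigon face with boundary $C$.
There are also two white cycles $C_b$ and $C_d$, consisting of one $b$-edge and one $d$-edge respectively.
Orient the three white cycles so that they cross the white annulus in the same direction.
The component and the three bigons show that $\alpha=\pm([C_b]+[C_d])$ in $H_1(M)$.

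On the genus two boundary of the white side, $[C_b]+[C_d]-[C]$ is a multiple of $\beta$, because
\[
(v_b+h_W)+(v_d+h_W)-(v_a+v_c+2h_W)=0 .
\]
This class has intersection number zero with $C_b$, whereas $\beta$ meets $C_b$ once. So it is zero.
Since $C$ bounds a disk, $\alpha=0$ in $H_1(M)$. Then $H_1(M(\alpha))$ is infinite, a contradiction.

Next, suppose that $G_Q$ is cellular and $a,b,c,d,\ell,\theta_B$ are all even.
A corner of $G_T$ outside the bigons occurs only at an end of one of the six intervals.
At both vertices, the label coordinates of all these ends are congruent to $(a+b)/2$ modulo $2$.
So all such corners lie on the same side of $\widehat Q$, contrary to Lemma \ref{bundle}.
This disposes of (3).

It also disposes of (4) when $a=c=n$. Indeed, $b+d=4n-2\theta_B>0$, so the displacement $\theta_B-n=\ell$ occurs and is even.
The displacements $\theta_B+b$ and $\theta_B+d$ then show that $b$ and $d$ are even.

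Finally, assume (4) with $\ell=n$. The face of type $b^kL'd^mL$ gives $(k+m)n+2\theta_B=4n$.
Hence $\theta_B=3n/2$ and $a=b=c=d=n/2$.
Then every edge with label $x$ at one end has label $\pm x$ at the other.
Since $n\ge4$ by \eqref{bounds}, $G_Q$ is disconnected. But it is cellular, and this is a contradiction.
\end{proof}

\section{Examples}

\begin{example}\label{ex}
Let $Y$ be the exterior of the three-component chain link, with the slope coordinates of Martelli and Petronio \cite{MP},
and let $M=Y(-3/2,-4/5)$. This manifold is hyperbolic by \cite[Theorem 1.2]{MP}.
By \cite[Theorem 1.3]{MP}, $M(\infty)$ is a lens space of order $|(-3)(-4)-2\cdot5|=2$, that is, $P^3$.
By the same theorem, $M(-5/2)$ is the union, along an essential torus, of two Seifert fibered manifolds
over the disk, with exceptional fibers of indices $(2,3)$ and $(2,6)$.
As $\Delta(\infty,-5/2)=2$, the bound for $P^3$ in Theorem \ref{main} is attained.
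\end{example}

\begin{example}
The manifolds of \cite[Theorem 4.2]{EW} have a toroidal filling at distance three from the filling
$L(2,1)\,\sharp\,L(3,1)$. Thus Theorem \ref{main}(2) does occur.
The first homology of this connected sum has $3$-torsion, in agreement with the last step of Section 4.
\end{example}

\begin{example}
On the $(-2,3,7)$-pretzel knot, $19$-surgery gives a lens space in which the dual knot is $1$-bridge \cite{Be},
and $16$-surgery is toroidal (see \cite{GWZ}). The torus separates, since the first homology is finite.
So the bound in Theorem \ref{lens} is attained.
\end{example}

\end{document}
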